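\documentclass[twoside,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\up}{{\uparrow}}
\newcommand{\uh}{\upharpoonright}
\newcommand{\jpo}{\textup{jpo}$_0$}
\newcommand{\jusl}{\textup{jusl}$_0$}

\title{Jump Embeddings Preserving Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A jump upper semilattice with $0$ is an upper semilattice with a least element and a monotone operation that moves every element strictly up. We prove that every recursive such structure embeds into the Turing degrees with $0$, join and jump preserved. A finitely generated one embeds as soon as its word problem is arithmetical, and this fails for word problems recursive in $\emptyset^{(\omega)}$. It follows that every quantifier-free type of jump partial orders with $0$ is realized in the Turing degrees, which settles a problem left open by Montalb\'an. We also obtain a short proof of a result announced by Lerman: the existential theory of the Turing degrees with $0$, join and jump is decidable.
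\end{abstract}

\maketitle

\section{Introduction}

A \emph{jump partial order with $0$} (\jpo) is a partial order with a least element $0$ and a monotone function $j$ such that $x < j(x)$ for all $x$. If it also has a join operation $\vee$, it is a \emph{jump upper semilattice with $0$} (\jusl). The motivating example is the structure $\D$ of the Turing degrees, and it is a basic problem to determine which of these structures occur inside $\D$. If $0$ need not be preserved, the countable case is understood. Hinman and Slaman \cite{HS} embedded every countable jump partial order into $\D$, and Montalb\'an \cite{M03} embedded every countable jump upper semilattice.

Preserving $0$ changes the problem. An element below $j(0)$ must go to a $\Delta^0_2$ degree, whose jump is r.e.\ in $\mathbf{0}'$, and so on. One can no longer work above a convenient oracle. Lempp and Lerman \cite{LL} treated finite configurations without joins by priority arguments on iterated trees of strategies. In 2004 Lerman \cite{L04} announced that every \jusl\ of finite support embeds into $\D$, so that the existential theory of $(\D, \leq, \vee, {}', \mathbf{0})$ is decidable. We know of no published proof. The $\forall\exists$ theory is undecidable, by Shore and Slaman \cite{SS}. For infinite configurations, Montalb\'an \cite{M03} showed that some \jusl\ with one generator does not embed into $\D$, while every \jpo\ with one generator does. He left open whether every finitely generated \jpo\ embeds, that is, whether every quantifier-free type of \jpo's is realized in $\D$.

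In \S\ref{s:main} we prove that every recursive \jusl\ embeds into $\D$, even if it has infinite descending chains of jumps. We also prove that every finitely generated \jusl\ with an arithmetical word problem embeds, and that the bound cannot be raised to $\emptyset^{(\omega)}$. In \S\ref{s:remarks} we deduce a positive solution to Montalb\'an's problem and the decidability result announced by Lerman, and we ask two questions.

The method comes from Wang's proof \cite{W} that every $n$-generic $G$ is properly $\Sigma^0_n$ in some $G$-recursive set $X$. The case $n = 1$ is due to Jockusch \cite{J}. Wang codes $G$ into $X$ by layers of constraints. He then assigns to a Cohen condition a \emph{deputy}, which has more $1$'s, obeys the same lower constraints and forces the same $\Pi^0_{n-1}$ facts about $X$. Thus $X$ can enumerate $G$ at the $n$-th level but cannot tell when a bit of $G$ is raised. We index the layers by the elements of the given structure, and we let a recursive construction move from a condition to its deputy. The analysis of these moves is a true stage argument in the tradition of \cite{A,LL,M14}, but it uses no metatheorem. Ill-founded structures are handled by overspill, an idea that goes back to Harrison \cite{Ha} and was used for jump embeddings in \cite{HS,M03}.

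We fix some conventions. Embeddings preserve $\leq$, $\not\leq$, $0$ and $j$, and also $\vee$ in the case of a \jusl. The \emph{word problem} of a finitely generated structure is the relation $s \leq t$ between terms built from $0$ and the generators. Sets are identified with their characteristic functions, and $p \subseteq q$ means that the sequence $p$ is an initial segment of $q$. The $e$-th Turing functional is $\Phi_e$. The pairing function satisfies $k \leq \langle k,e \rangle$. In a preorder, $\up x = \{y : x \leq y\}$.

\section{The Main Theorem}\label{s:main}

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item Every recursive \jusl\ and every recursive \jpo\ embeds into $\D$.
\item Every finitely generated \jusl\ with an arithmetical word problem embeds into $\D$.
\item There is a \jusl\ with two generators whose word problem is recursive in $\emptyset^{(\omega)}$ and which does not embed into $\D$.
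\end{enumerate}
\end{theorem}

To embed a structure it is enough to find sets $X_x$ with the following properties.
\begin{enumerate}
\item[(A1)] $X_0 = \emptyset$; $X_x \leq_T X_y$ if $x \leq y$; and $X_z \equiv_T X_x \oplus X_y$ if $z$ is a least upper bound of $x$ and $y$.
\item[(A2)] $X_x \not\leq_T X_y$ if $x \not\leq y$.
\item[(A3)] $X_{j(x)} \leq_T X_x'$.
\item[(A4)] $X_x' \leq_T X_{j(x)}$.
\end{enumerate}
The next three subsections explain the strategies for a recursive structure $J$. The formal proof starts in \S\ref{ss:construction}.

\subsection{Meeting (A1) and (A3)}

All the sets $X_x$ are cut out of a single set $V$. We call natural numbers \emph{cells} and recursively give each cell a \emph{type}. If $p$ is a finite or infinite binary sequence and $C$ is a set of types, then $p/C$ is obtained from $p$ by putting $0$ at every cell whose type is in $C$. For now the types are the elements of $J$, and $X_x = V/\up x$. So $x$ \emph{sees} the cells of type $y$ exactly when $x \not\leq y$. This gives (A1).

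For (A3) we enumerate \emph{clauses}. A clause has a cell as its \emph{head} and a finite, possibly empty, set of cells as its \emph{members}. It is \emph{open} if all its members have value $0$. We arrange that a cell has value $1$ if and only if it is the head of an open clause. If the head has type $z$, then the members have types $y$ with $j(y) \leq z$. So if $j(x)$ sees the head, then $x$ sees all the members, and $X_{j(x)}$ is r.e.\ in $X_x$. On the other hand, if $j(x)$ does not see the head, then all sufficiently late clauses with this head are given a member of type $x$. Raising that member to $1$ closes the clause, and $x$ does not notice.

\subsection{Meeting (A2) and (A4)}

Stage $t$ produces a finite valuation $p_t$. A stage $r$ may be given the task of diagonalizing against $\Phi_e(X_x)$ at a witness of type $x$. Suppose that at a later stage $t$ this computation gives $0$, and that $p_t$ agrees with $p_r$ on the cells which $j(x)$ sees. We then replace $p_t$ by a \emph{deputy}. The deputy extends $p_r$, keeps everything that $x$ sees in $p_t$, and raises all cells of type $x$ created after stage $r$. So it keeps the computation, raises the witness, and closes the clauses that stand in the way of returning to $p_r$.

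This is the strategy for (A2), and it also gives (A4). If $p_r$ is correct on the cells that $j(x)$ sees and the witness has final value $0$, then the computation cannot give $0$. These two hypotheses can be checked from $X_{j(x)}$.

\subsection{Conflicts}

One deputy may undo another. For example, a task for $0$ may raise cells of type $0$, destroy a computation kept by a task for $j(0)$, and return the witness of that task to $0$. In general a task for $y$ can lower a cell of type $x$ only if $j(y) \leq x$. To make this the only way of undoing a deputy, every stage creates \emph{markers} with value $0$. A deputy for $x$ raises a marker of type $x$ belonging to each stage that it skips. After that, a skipped stage can act only if its task is for some $y$ with $j(y) \leq x$, or if the marker has been lowered again. So the conflicts die out when the relation $j(y) \leq x$ is well-founded. The construction itself does not need to know that it is.

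\subsection{The construction}\label{ss:construction}

A \emph{system} consists of a recursive set $Y$ of types and a uniformly recursive sequence of triples $(y_k, C_k, D_k)$, $k \in \omega$, such that
$$
y_k \in C_k \subseteq Y \quad\text{and}\quad D_k \subseteq C_k - \{y_k\}.
$$
The intended example is $(x, \up x, \up j(x))$. A \emph{rank} for the system is an ordinal-valued function $\rho$ on $Y$ such that $\rho(y_k) < \rho(z)$ whenever $z \in D_k$.

Fix a system. Cells are created in increasing order. Those created by the end of stage $t$ are the numbers below $N_t$, and stage $t$ defines $p_t \in 2^{N_t}$. Each stage $t > 0$ gets a \emph{parent} $\pi(t) < t$, so the stages form a tree with root $0$. A stage of depth $2\langle k,e \rangle$ in this tree has the \emph{task} $\langle k,e \rangle$. Stages of odd depth have no task. Note that $k \leq r$ if $r$ has task $\langle k,e \rangle$.

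Each stage $s$ first gives values to the old cells, and then ends with the following two steps. At stage $0$ there are no old cells.
\begin{enumerate}
\item[(E1)] For each $k \leq s$, create a marker $m(s,k)$ of type $y_k$.
\item[(E2)] For each old cell $n$ with $p_s(n) = 1$, create a clause with head $n$. Its members are new cells, one of type $y_k$ for each $k \leq s$ such that the type of $n$ is in $D_k$.
\end{enumerate}
All new cells get value $0$.

The \emph{witness} of a stage $r$ with task $\langle k,e \rangle$ is $a_r = m(r+1,k)$. Such a stage $r$ is \emph{ready at $t$} if $r < t$ and
\begin{enumerate}
\item[(R1)] $p_t(a_r) = 0$;
\item[(R2)] every cell $n < N_r$ with $p_t(n) \neq p_r(n)$ has its type in $D_k$;
\item[(R3)] $\Phi_e(p_t/C_k; a_r)$ converges to $0$ within $t$ steps.
\end{enumerate}

At stage $t+1$, if no stage is ready at $t$, let $\pi(t+1) = t$ and keep the values of the old cells. Otherwise let $r$ be the least stage ready at $t$, and let $\langle k,e \rangle$ be its task. We call $t+1$ a \emph{deputy stage} of type $y_k$. Let $\pi(t+1) = r$, and for $n < N_t$ let
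$$
p_{t+1}(n) =
\begin{cases}
p_r(n) & \text{if } n < N_r,\\
1 & \text{if } n \geq N_r \text{ and } n \text{ has type } y_k,\\
p_t(n) & \text{otherwise.}
\end{cases}
$$
In both cases perform (E1) and (E2). This ends the construction, which is recursive uniformly in the system.

Two facts are immediate. First, $p_{\pi(s)} \subseteq p_s$ for all $s > 0$. Second, a deputy stage as above changes only cells with type in $\{y_k\} \cup D_k$, and it lowers only cells with type in $D_k$. In particular $p_t/C_k \subseteq p_{t+1}/C_k$.

\subsection{The verification}

\begin{lemma}\label{lem:clauses}
For every $t$ and $n < N_t$, $p_t(n) = 1$ if and only if $n$ is the head of a clause which is created by stage $t$ and is open under $p_t$.
\end{lemma}

\begin{proof}
We use induction on stages. New cells have value $0$ and are not yet heads. Old cells with value $1$ receive an open clause by (E2). So let $n < N_t$ and $p_{t+1}(n) = 0$, and consider a clause with head $n$ created at a stage $s \leq t+1$. Then $s \leq t$ by (E2). We show that the clause is not open under $p_{t+1}$. This is clear unless $t+1$ is a deputy stage. Let its parent $r$ have task $\langle k,e \rangle$.

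If $s \leq r$, then the head and the members are below $N_r$, and we apply the induction hypothesis to $p_r$. Suppose that $s > r$. Then the members are at least $N_r$, so none of them is lowered at stage $t+1$. If $p_t(n) = 0$, then the clause is not open under $p_t$, hence not under $p_{t+1}$. If $p_t(n) = 1$, then $n$ is lowered, so its type is in $D_k$. As $k \leq r < s$, the clause has a member of type $y_k$, and this member has value $1$ in $p_{t+1}$.
\end{proof}

For the next two lemmas, suppose that the system has a rank $\rho$. The rank of a deputy stage is the rank of its type. A deputy stage $u$ \emph{covers} $s$ if $\pi(u) < s < u$. By recursion on rank, call a deputy stage \emph{valid} if no valid deputy stage of smaller rank covers it. A stage is \emph{$\alpha$-true} if no valid deputy stage of rank less than $\alpha$ covers it, and \emph{true} if no valid deputy stage covers it. Thus a deputy stage of rank $\alpha$ is valid if and only if it is $\alpha$-true.

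\begin{lemma}\label{lem:true}
The following hold for every ordinal $\alpha$.
\begin{enumerate}
\item Let $t > 0$ be $\alpha$-true. If $t$ is a deputy stage of rank less than $\alpha$, then $\pi(t)$ is the greatest $\alpha$-true stage below $t$. Otherwise $t-1$ is $\alpha$-true.
\item If $u$ is a valid deputy stage of rank $\alpha$, then there is no valid deputy stage $w > u$ with $\pi(u) \leq \pi(w) < u$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both clauses by induction on $\alpha$.

(1) Suppose that $t$ is a deputy stage of rank less than $\alpha$. Then $t$ is valid, so no stage strictly between $\pi(t)$ and $t$ is $\alpha$-true. Assume that a valid $u$ of rank less than $\alpha$ covers $\pi(t)$. Then $u \neq t$ and $u$ does not cover $t$, so $\pi(u) < \pi(t) < u < t$. This contradicts (2) for the rank of $u$. In the other case, a valid deputy stage of rank less than $\alpha$ which covers $t-1$ would differ from $t$, and so it would cover $t$.

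(2) Let $r = \pi(u)$ have task $\langle k,e \rangle$, so that $\rho(y_k) = \alpha$. We claim that a cell of type $y_k$ with value $1$ in $p_u$ has value $1$ in $p_t$ for every $\alpha$-true $t \geq u$. As $u$ is $\alpha$-true, it suffices to consider consecutive $\alpha$-true stages $t^- < t$. By (1), either $p_{t^-} \subseteq p_t$, or $t = t^- + 1$ is a deputy stage of rank at least $\alpha$. Such a stage lowers only cells whose types have rank greater than $\alpha$. The claim follows.

Assume that $w$ is a counterexample. It covers $u$, so its rank is at least $\alpha$. Being valid, it is $\alpha$-true, and by (1) so is $w-1$. The stage $s = \pi(w)$ is ready at $w-1$, and $r \leq s < u \leq w-1$.

If $s = r$, then $p_u(a_r) = 1$. By the claim $p_{w-1}(a_r) = 1$, contrary to (R1). If $s > r$, then the marker $m(s,k)$ has value $0$ in $p_s$ and value $1$ in $p_u$, hence value $1$ in $p_{w-1}$. By (R2), $y_k \in D_{k'}$, where $\langle k',e' \rangle$ is the task of $s$. So the rank of $w$ is $\rho(y_{k'}) < \alpha$, a contradiction.
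\end{proof}

\begin{lemma}\label{lem:branch}
If the system has a rank, then the tree of stages has an infinite branch consisting of true stages.
\end{lemma}

\begin{proof}
Stage $0$ is true. We show that every true stage $s$ has a true child.

Suppose that $s = \pi(u)$ for a valid deputy stage $u$. If a valid $w$ covered $u$, then $\pi(w) \geq s$ because $s$ is true, contrary to Lemma \ref{lem:true}(2). So $u$ is true.

Suppose that there is no such $u$. Then a valid deputy stage covering $s+1$ would cover $s$, so $s+1$ is true. If $s+1$ were a deputy stage, then it would be valid and would cover $s$. Hence $\pi(s+1) = s$.
\end{proof}

The next lemma does not mention ranks. This will matter for ill-founded structures.

\begin{lemma}\label{lem:V}
Let $B$ be any infinite branch of the tree of stages and let $V = \bigcup_{t \in B} p_t$.
\begin{enumerate}
\item A cell is in $V$ if and only if it is the head of a clause with no member in $V$.
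\item For each $k$, the set of cells of type $y_k$ in $V$ is not recursive in $V/C_k$.
\item $(V/C_k)' \leq_T V/D_k$, uniformly in $k$ and an index of the construction.
\end{enumerate}
\end{lemma}

\begin{proof}
Clause (1) follows from Lemma \ref{lem:clauses}. Call a stage $r$ with task $\langle k,e \rangle$ a \emph{certificate} if $V(a_r) = 0$ and $p_r$ differs from $V$ only at cells with type in $D_k$. We do not require that $r \in B$. We claim that
\begin{equation}\label{eq:cert}
\text{if $r$ is a certificate, then $\Phi_e(V/C_k; a_r)$ does not converge to $0$.}
\end{equation}
Otherwise $r$ is ready at all large $t \in B$. Take such a $t$ of odd depth. It has no task, so it is not the parent of a deputy stage. As $t+1$ is a deputy stage, $t$ has no child at all. This is impossible for $t \in B$.

Now let $r$ be the stage on $B$ with task $\langle k,e \rangle$, and consider its child on $B$. If the child is a deputy stage $t+1$, then $V(a_r) = 1$. Moreover $\Phi_e(V/C_k; a_r) = 0$, by (R3) and because $p_t/C_k \subseteq p_{t+1}/C_k$. Otherwise the child is $r+1$, so $V(a_r) = 0$ and $r$ is a certificate. In neither case does $\Phi_e(V/C_k; a_r)$ converge to $V(a_r)$. This proves (2).

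For (3), given $i$, choose $e$ so that for all $Z$ and $n$, $\Phi_e(Z;n)$ converges to $0$ if $i \in Z'$ and diverges otherwise. By \eqref{eq:cert} and the last paragraph, $i \notin (V/C_k)'$ if and only if there is a certificate with task $\langle k,e \rangle$. As $y_k \notin D_k$, the set of these certificates is recursive in $V/D_k$. So $(V/C_k)'$ is co-r.e.\ in $V/D_k$. It is also r.e.\ in $V/D_k$, since $D_k \subseteq C_k$.
\end{proof}

\subsection{Recursive structures}

Let $P$ be a preorder with a least element $0$ and a \emph{partial} function $j$. Assume that $j$ is monotone on its domain and that $x \leq j(x) \not\leq x$ whenever $j(x)$ is defined. Put $\up j(x) = \emptyset$ when $j(x)$ is undefined. A system \emph{presents} $P$ if $Y = P$ and
\begin{enumerate}
\item[(P1)] $C_k \subseteq \up y_k$ and $D_k \subseteq \up j(y_k)$ for every $k$;
\item[(P2)] for every $x \in P$, the triple $(x, \up x, \up j(x))$ occurs in the system.
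\end{enumerate}
Call $P$ \emph{well-founded} if there is no infinite sequence with $j(x_{i+1}) \leq x_i$ for all $i$. In that case the rank function of the relation $j(x) \leq y$ is a rank for every system presenting $P$.

\begin{lemma}\label{lem:embed}
Suppose that a system presents $P$ and that its tree of stages has an infinite branch. Then the sets $X_x = V/\up x$ satisfy \textup{(A1)} and \textup{(A2)}, and they satisfy \textup{(A3)} and \textup{(A4)} whenever $j(x)$ is defined. Moreover, $X_y$ is r.e.\ in $X_x$ if $y \leq j(x)$.
\end{lemma}

\begin{proof}
Each $\up x$ is recursive by (P2). We have $\up 0 = P$, and $\up y \subseteq \up x$ if $x \leq y$, and $\up z = \up x \cap \up y$ if $z$ is a least upper bound of $x$ and $y$. This gives (A1). If $x \not\leq y$, then $X_x$ computes the set of cells of type $y$ in $V$. So (A2) follows from Lemma \ref{lem:V}(2), and (A4) follows from Lemma \ref{lem:V}(3).

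Let $y \leq j(x)$, and let $n$ be a cell of type $z \notin \up y$. By (E2) and (P1), each member of a clause with head $n$ has a type $y_k$ with $j(y_k) \leq z$. Then $x \not\leq y_k$, since otherwise $y \leq j(x) \leq j(y_k) \leq z$. So $X_x$ and $V$ agree on these members. By Lemma \ref{lem:V}(1), $X_y$ is r.e.\ in $X_x$. This includes (A3).
\end{proof}

We need the following theorem of Higman \cite{Hi}, which is also a case of Kruskal's tree theorem. Let $\sqsubseteq$ be the least relation on terms such that $s \sqsubseteq t$ whenever either $s \sqsubseteq t'$ for an immediate subterm $t'$ of $t$, or $s$ and $t$ have the same leading symbol and their corresponding arguments are related by $\sqsubseteq$. \emph{On the closed terms of a finite signature, $\sqsubseteq$ is a well-partial-order}: every set of terms has finitely many minimal elements, and each of its elements lies above one of them. The relation $\sqsubseteq$ is recursive. In a \jpo\ or \jusl, the operations are monotone and their values lie above their arguments, so $s \sqsubseteq t$ implies $s \leq t$. In particular a finitely generated structure has no infinite strictly descending sequence.

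\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(1)}]
Let $J = \{g_0, g_1, \ldots\}$ be a recursive \jusl\ or \jpo. Let $W_n$ be the set of terms built from $0, g_0, \ldots, g_{n-1}$ by the operations of $J$. Terms are compared by their values in $J$.

For a nonempty recursive tree $T \subseteq \omega^{<\omega}$ we glue copies of the sets $W_n$ along $T$. Let $P_T$ consist of the pairs $(\sigma, s)$ with $\sigma \in T$ and $s \in W_{|\sigma|}$. Write $\sigma \wedge \tau$ for the longest common initial segment of $\sigma$ and $\tau$, and define
$$
(\sigma,s) \leq (\tau,t) \iff (\exists z \in W_{|\sigma \wedge \tau|})\ s \leq z \leq t,
\qquad j(\sigma,s) = (\sigma, j(s)).
$$
The relation is transitive, since $|\sigma \wedge \upsilon| \geq \min\{|\sigma \wedge \tau|, |\tau \wedge \upsilon|\}$. Its least element is $(\emptyset, 0)$. Each $W_n$ is closed under $j$, so $j$ is monotone on $P_T$, and clearly $a \leq j(a) \not\leq a$. If $J$ is a \jusl, then each $W_n$ is closed under $\vee$, so $(\sigma, s \vee t)$ is a least upper bound of $(\sigma,s)$ and $(\sigma,t)$.

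\emph{There is a system presenting $P_T$, uniformly in $T$.} A \emph{sketch} of $a = (\sigma,s)$ is a finite set $U \subseteq P_T$ which contains $a$ and consists of pairs $(\sigma \uh i, z)$ with $s \leq z$. Let
$$
C(U) = \{(\tau,t) \in P_T : (\exists (\upsilon,z) \in U)(\upsilon \subseteq \tau \text{ and } z \leq t)\}.
$$
This set is recursive uniformly in $U$, and $a \in C(U) \subseteq \up a$. By Higman's theorem, for each $i \leq |\sigma|$ the set $\{z \in W_i : s \leq z\}$ has a finite subset such that each of its elements lies above a member of that subset. A sketch $U$ containing the corresponding pairs for all $i$ has $C(U) = \up a$. So we may list all triples $(a, C(U), C(U) \cap C(U'))$, where $U$ is a sketch of $a$ and $U'$ is a sketch of $j(a)$.

\emph{If $T$ has no infinite path, then $P_T$ is well-founded.} Suppose that $j(\sigma_{i+1}, s_{i+1}) \leq (\sigma_i, s_i)$ for all $i$, and let $n_i = |\sigma_i \wedge \sigma_{i+1}|$. There are $z_i \in W_{n_i}$ with $s_{i+1} < j(s_{i+1}) \leq z_i \leq s_i$. The $z_i$ are strictly descending in $J$, so each $W_n$ contains only finitely many of them. Hence $n_i \to \infty$, and the $\sigma_i$ converge to an infinite path of $T$.

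Now fix a uniformly recursive sequence of nonempty trees $T_i$ such that the set $A$ of those $i$ for which $T_i$ has no infinite path is $\Pi^1_1$-complete. Let $A^*$ be the set of $i$ such that the tree of stages for the above system presenting $P_{T_i}$ has an infinite branch. Then $A^*$ is $\Sigma^1_1$, and $A \subseteq A^*$ by Lemma \ref{lem:branch}. So there is $i \in A^* - A$. Let $f$ be an infinite path of $T_i$.

Send $x \in J$ to any pair $(f \uh n, s) \in P_{T_i}$ in which $s$ has value $x$. Two pairs along $f$ are related in $P_{T_i}$ exactly as their terms are related in $J$. So, up to equivalence, this map preserves $\leq$, $\not\leq$, $0$ and $j$, and in the case of a \jusl\ it takes joins to least upper bounds. Composing it with the map given by Lemma \ref{lem:embed}, we obtain an embedding of $J$ into $\D$.
\end{proof}

\subsection{Arithmetical word problems}

We turn to Theorem \ref{thm:main}(2). Let $J$ be a finitely generated \jusl\ with an arithmetical word problem, and let $W$ be its set of terms. We cannot use the elements of $J$ as types. Instead we use a recursive set of candidates for them, and we make the cells of the wrong candidates harmless.

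A \emph{downset} is a subset $I$ of $W$ which is closed downward under $\sqsubseteq$. We code $I$ by the finite set of $\sqsubseteq$-minimal terms outside $I$. Write $j[I] = \{j(t) : t \in I\}$. The following relations are recursive in the codes:
\begin{itemize}
\item $t \in I$;
\item $I \subseteq I'$, which holds if and only if no term in the code of $I'$ is in $I$;
\item $j[I] \subseteq I'$, which holds if and only if $I \subseteq I'$ and the code of $I'$ contains no term $j(t)$ with $t \in I$.
\end{itemize}
By Higman's theorem there is no infinite strictly descending sequence of downsets.

For $x \in J$ let $I_x = \{t \in W : t \leq x\}$. This is a downset. We have $x \leq y$ if and only if $I_x \subseteq I_y$, and $j(x) \leq y$ if and only if $j[I_x] \subseteq I_y$. Call the downsets $I_x$ \emph{good} and all others \emph{bad}. The set of codes of good downsets is arithmetical. Fix $h \geq 1$ such that it is recursive in $\emptyset^{(h)}$.

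Write $0_n$ for $j^n(0)$. Call $x \in J$ \emph{large} if $0_h \leq x$, and \emph{small} otherwise. There are only finitely many small elements. Indeed, a term in which $j$ is nested $h$ deep has a large value, and the other terms have finitely many values, since finitely generated semilattices are finite.

The set $Y$ of types has two parts. The \emph{small types} are the $I_x$ with $x$ small. The \emph{large types} are the downsets $I$ such that
\begin{enumerate}
\item[(L1)] $I_{0_h} \subseteq I$ and $j[I] \not\subseteq I$;
\item[(L2)] if $x \vee y$ is small and $I_x \cup I_y \subseteq I$, then $I_{x \vee y} \subseteq I$;
\item[(L3)] if $j(x)$ is small and $j[I_x] \subseteq I$, then $I_{j(x)} \subseteq I$.
\end{enumerate}
These are finitely many recursive conditions, so $Y$ is recursive. Every good downset is a type. Let $L$ be the set of large types. Our system lists the triples $(I, C(I), D(I))$ for $I \in Y$, where
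$$
C(I) = \{I' \in Y : I \subseteq I'\}, \qquad D(I) = \{I' \in Y : j[I] \subseteq I'\}.
$$
Note that $L = C(I_{0_h})$, and that $I'$ properly contains $I$ if $I' \in D(I)$.

For small $x$, let $\rho(I_x)$ be the greatest $n$ with $0_n \leq x$. For a large type $I$, let $\rho(I) = h + \beta$, where $\beta$ is the height of $I$ among the downsets under inclusion. Then $\rho$ is a rank for the system, and the small types are exactly those of rank less than $h$.

We run the construction with one more condition for readiness. It depends on a parameter $g$. Say that a type $I$ is \emph{approved at $t$} if $\Phi_g(p_t/L; I)$ converges to $1$ within $t$ steps.
\begin{enumerate}
\item[(R4)] If $y_k$ is large, then $y_k$ and the types of all cells $n < N_r$ with $p_t(n) \neq p_r(n)$ are approved at $t$.
\end{enumerate}
Lemmas \ref{lem:clauses}--\ref{lem:branch} and Lemma \ref{lem:V}(1) still hold, since their proofs use only that a ready stage satisfies (R1) and (R2). Clauses (2) and (3) of Lemma \ref{lem:V} still hold when $y_k$ is small. Let $B$ be a branch of true stages, define $V$ from it, and let
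$$
X_x = V/C(I_x).
$$
Clearly $X_0 = \emptyset$, and $X_x \leq_T X_y$ if $x \leq y$. As $C(I_{j(x)}) \subseteq D(I_x)$, Lemma \ref{lem:V}(3) gives (A4) for small $x$, uniformly in $g$. Applying this to $0_0, \ldots, 0_{h-1}$, we see that $V/L = X_{0_h}$ computes $\emptyset^{(h)}$, with an index that is recursive in $g$. By the recursion theorem we may fix $g$ such that $\Phi_g(V/L)$ is the characteristic function of the set of codes of good downsets.

\begin{lemma}\label{lem:bad}
The set of cells of bad type in $V$ is recursive in $\emptyset^{(h)}$, and hence in $V/L$.
\end{lemma}

\begin{proof}
Let $s < t$ be consecutive $h$-true stages. By Lemma \ref{lem:true}(1), either $p_s \subseteq p_t$, or $t = s+1$ is a deputy stage of large type. In the second case only cells of large type change. So $p_s/L \subseteq p_t/L$ in both cases. All stages in $B$ are $h$-true, and hence $p_s/L \subseteq V/L$ for every $h$-true $s$.

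It follows that only good types are approved at $h$-true stages. By (R4), only cells of good type change in the second case above. Therefore $V(n) = p_t(n)$ whenever $n$ has bad type, $t$ is $h$-true and $n < N_t$.

It remains to compute the $h$-true stages. Every stage is $0$-true. For $i < h$, a stage is $(i+1)$-true if and only if, for each $i' \leq i$, no $i'$-true deputy stage of rank $i'$ covers it. The set of deputy stages of rank $i'$ is recursive. So by induction the set of $i$-true stages is recursive in $\emptyset^{(i)}$ for each $i \leq h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(2)}]
We first repeat the proof of Lemma \ref{lem:V} for $y_k = I_x$ with $x$ large. Now call $r$ a certificate if $V(a_r) = 0$ and $p_r$ differs from $V$ only at cells with \emph{good} type in $D(I_x)$. Any finitely many good types are approved at all large $t \in B$. So (R4) holds for a certificate at these stages, and \eqref{eq:cert} follows as before. The rest of the argument is unchanged. It shows that $X_x$ does not compute the set of cells of type $I_x$ in $V$, and that $i \notin X_x'$ if and only if there is a certificate with the corresponding task.

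The sets $D(I_x)$ and $C(I_{j(x)})$ contain the same good types. As $j(x)$ is large, $X_{j(x)}$ computes $V/L$. So it computes the set of good types and, by Lemma \ref{lem:bad}, the values of all cells of bad type. Hence $X_{j(x)}$ can recognize certificates, and (A4) holds for large $x$ too. If $x \not\leq y$, then $I_y \notin C(I_x)$. So $X_x$ computes the set of cells of type $I_y$ in $V$, while $X_y$ does not. This gives (A2).

Joins and (A3) can be treated together. Let either $z = x \vee y$ and $E = C(I_x) \cap C(I_y)$, or $z = j(x)$ and $E = D(I_x)$. In the first case $V/E \leq_T X_x \oplus X_y$. In the second case $V/E$ is r.e.\ in $X_x$. To see this, let a clause have a head of type $I \notin D(I_x)$ and a member of type $I'$. Then $j[I'] \subseteq I$, so $I_x \not\subseteq I'$. Thus $X_x$ and $V$ agree on the member, and Lemma \ref{lem:V}(1) applies.

So it suffices to show that $X_z \leq_T V/E$. We have $C(I_z) \subseteq E$, and the two sets contain the same good types. If $z$ is small, then $E = C(I_z)$ by (L2) or (L3), since all bad types are large. If $z$ is large, then $E \subseteq L$, since all small types are good. In this case $V/E$ computes $V/L$, hence the values of the cells of bad type, and hence $X_z$.
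\end{proof}

The last clause is an effective form of the counting argument in \cite{M03}.

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(3)}]
For $S \subseteq \omega$ let $J_S$ have elements $0_n, a_n, b_n, c_n$ for $n \in \omega$, where $a_n$ and $b_n$ are incomparable,
$$
0_n < a_n, b_n < c_n \leq 0_{n+1},
$$
and $c_n = 0_{n+1}$ if and only if $n \in S$. Let $j$ send $0_n, a_n, b_n, c_n$ to $0_{n+1}, a_{n+1}, b_{n+1}, 0_{n+2}$ respectively. Then $J_S$ is a \jusl\ generated by $a_0$ and $b_0$, and its word problem is recursive in $S$.

Put $n = \langle e,i \rangle$ into $S$ unless $A = \Phi_e(\emptyset')$ and $B = \Phi_i(\emptyset')$ are total, are sets, and satisfy $A^{(n)} \oplus B^{(n)} \equiv_T \emptyset^{(n+1)}$. Then $S \leq_T \emptyset^{(\omega)}$. An embedding of $J_S$ would send $a_0$ and $b_0$ to the degrees of some sets $A = \Phi_e(\emptyset')$ and $B = \Phi_i(\emptyset')$. For $n = \langle e,i \rangle$ we would have $n \in S$ if and only if $A^{(n)} \oplus B^{(n)} \equiv_T \emptyset^{(n+1)}$, contrary to the definition of $S$.
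\end{proof}

\section{Remarks}\label{s:remarks}

Without joins, no hypothesis on the word problem is needed. Montalb\'an \cite{M03} proved the following reduction. Suppose that $\D$ realizes every quantifier-free type $p(x_1, \ldots, x_n)$ of \jpo's which contains $x_1 \leq j^m(0) \wedge \cdots \wedge x_n \leq j^m(0)$ for some $m$. Then $\D$ realizes every quantifier-free type of \jpo's. We can now verify the hypothesis.

\begin{corollary}\label{cor:jpo}
Every quantifier-free type of jump partial orders with $0$ is realized in $\D$. Equivalently, every finitely generated \jpo\ embeds into $\D$.
\end{corollary}

\begin{proof}
By the reduction, it suffices to embed a \jpo\ $J$ generated by $x_1, \ldots, x_n \leq j^m(0)$. Let $x_0 = 0$. For $i,k \leq n$ and an integer $d$, consider the set of $a \geq \max\{0,-d\}$ such that
$$
j^a(x_i) \leq j^{a+d}(x_k).
$$
It is closed upward, because $j$ is monotone. Since $j^a(0) \leq j^a(x_i) \leq j^{a+m}(0)$ for all $i$ and $a$, it contains every $a$ if $d \geq m$, and it is empty if $d < -m$. So the word problem of $J$ is determined by finitely many thresholds. Hence $J$ has a recursive copy, and Theorem \ref{thm:main}(1) applies.
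\end{proof}

The decidability in the next corollary is the result announced in \cite{L04}. Its proof uses only Lemmas \ref{lem:clauses}--\ref{lem:embed}.

\begin{corollary}\label{cor:dec}
An existential sentence holds in $(\D, \leq, \vee, {}', \mathbf{0})$ if and only if it holds in some \jusl. The existential theory of this structure is decidable, and in fact NP-complete.
\end{corollary}

\begin{proof}
Let $\varphi(\vec{x})$ be quantifier-free, and let $P$ consist of $0$ and the subterms of $\varphi$. Call a preorder on $P$ \emph{admissible} if
\begin{itemize}
\item $0$ is a least element;
\item $s \vee t$ is a least upper bound of $s$ and $t$, whenever $s \vee t \in P$;
\item $s \leq j(s) \not\leq s$, whenever $j(s) \in P$;
\item $s \leq t$ implies $j(s) \leq j(t)$, whenever $j(s), j(t) \in P$;
\item $\varphi$ is true when equality is read as equivalence in the preorder.
\end{itemize}
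A solution of $\varphi$ in any \jusl\ induces an admissible preorder. Conversely, an admissible preorder is finite, so it is well-founded and is presented by the system which lists the triples $(s, \up s, \up j(s))$. Lemmas \ref{lem:branch} and \ref{lem:embed} give sets $X_s$. Assign to each variable $x$ the degree of $X_x$. By induction, each $s \in P$ then has the degree of $X_s$ as its value. So $\varphi$ has a solution in $\D$.

Admissibility can be checked in polynomial time, so the theory is in NP. It is NP-hard because the formulas $x_i \leq 0$ can take arbitrary truth values.
\end{proof}

If $\varphi$ has a conjunct $x \leq j(0)$, then the set $X_x$ in this proof is r.e., by the last part of Lemma \ref{lem:embed}. So an existential sentence with variables ranging below $\mathbf{0}'$ has r.e.\ witnesses if it has any. This adds joins to the theorem of Lempp and Lerman \cite{LL}.

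\begin{corollary}
The existential theory of the r.e.\ degrees is decidable in the language with $\mathbf{0}$, $\mathbf{0}'$, $\vee$ and the relations $\mathbf{x}^{(m)} \leq \mathbf{y}^{(n)}$ for all $m$ and $n$. \qed
\end{corollary}

The two positive clauses of Theorem \ref{thm:main} suggest a common generalization. Our proof of the second clause depends on there being only finitely many small elements.

\begin{question}
Does every \jusl\ with an arithmetical presentation embed into $\D$?
\end{question}

In the embeddings of Lemma \ref{lem:embed}, every degree between $\mathbf{x}$ and $\mathbf{x}'$ in the range is r.e.\ in $\mathbf{x}$. So they cannot realize configurations in which relative enumerability is required to fail.

\begin{question}
Does the existential theory of $(\D, \leq, \vee, {}', \mathbf{0})$ remain decidable when the relation ``$\mathbf{y}$ is r.e.\ in and above $\mathbf{x}$'' is added to the language?
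\end{question}

\begin{thebibliography}{99}

\bibitem{A}
C.~J. Ash, Recursive labelling systems and stability of recursive structures in hyperarithmetical degrees, \emph{Trans. Amer. Math. Soc.} 298 (1986), 497--514.

\bibitem{Ha}
J.~Harrison, Recursive pseudo-well-orderings, \emph{Trans. Amer. Math. Soc.} 131 (1968), 526--543.

\bibitem{Hi}
G.~Higman, Ordering by divisibility in abstract algebras, \emph{Proc. London Math. Soc.} (3) 2 (1952), 326--336.

\bibitem{HS}
P.~G. Hinman and T.~A. Slaman, Jump embeddings in the Turing degrees, \emph{J. Symbolic Logic} 56 (1991), 563--591.

\bibitem{J}
C.~G. Jockusch, Jr., Degrees of generic sets, in \emph{Recursion Theory: Its Generalisations and Applications}, London Math. Soc. Lecture Note Ser. 45, Cambridge University Press, 1980, 110--139.

\bibitem{LL}
S.~Lempp and M.~Lerman, The decidability of the existential theory of the poset of recursively enumerable degrees with jump relations, \emph{Adv. Math.} 120 (1996), 1--142.

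\bibitem{L04}
M.~Lerman, The existential theory of the jump-usl of Turing degrees with least element, preliminary report, abstract 1001-03-62, AMS Meeting 1001, Evanston, 2004.

\bibitem{M03}
A.~Montalb\'an, Embedding jump upper semilattices into the Turing degrees, \emph{J. Symbolic Logic} 68 (2003), 989--1014.

\bibitem{M14}
A.~Montalb\'an, Priority arguments via true stages, \emph{J. Symbolic Logic} 79 (2014), 1315--1335.

\bibitem{SS}
R.~A. Shore and T.~A. Slaman, The $\forall\exists$ theory of $\D(\leq,\vee,{}')$ is undecidable, in \emph{Logic Colloquium '03}, Lecture Notes in Logic 24, Association for Symbolic Logic, 2006, 326--344.

\bibitem{W}
W.~Wang, Relative definability of $n$-generics, arXiv preprint, November 2015.

\end{thebibliography}

\end{document}
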